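# The critical dimension for isolated singularities of the boundary Yamabe equation with umbilic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the boundary is umbilic. We prove that every isolated boundary singularity of the scalar-flat boundary Yamabe equation is removable or of Fowler type if $n\le 25$, and that this fails for every $n\ge 26$. For complete conformal metrics the statement holds exactly for $n\le 26$. The counterexamples have totally geodesic boundary.

## 1. Introduction

Let $g$ be a smooth metric on the closed unit half-ball of $\mathbb R^n_+=\{y=(x,t):t>0\}$, $n\ge3$, and let $\Sigma=\{t=0\}$. Put
$$N=n-1,\qquad m=n-2,\qquad \alpha=m/2,\qquad p=n/m .$$
We study positive solutions, smooth away from $0$, of
$$L_gu=0\ \text{ in }\mathcal B_1^+,\qquad B_gu=m\,u^p\ \text{ on }(\Sigma\cap \mathcal B_1)\setminus\{0\}.\tag{1}$$
Here $L_g=\Delta_g-\frac m{4N}R_g$ and $B_g=\partial_\nu+\frac m2h_g$. The central question is whether
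$$u(y)\le C|y|^{-\alpha}\quad\text{near }0.\tag{2}$$

### Previous results

Caffarelli, Jin, Sire and Xiong [CJSX] treated the flat metric. Liao and Ma [LM] proved (2), the matching lower bound at non-removable singularities, and asymptotic cylindrical symmetry for all metrics when $n=3,4$. Jin, Liao and Xiong [JLX] classified the global flat singular solutions, called Fowler solutions. The best results for curved metrics are due to Liao.

* [L1, Theorem 1.1]: (2) holds for all metrics if $n\le17$, and for $n=18$ if $u^{4/m}g$ is complete at $0$. It holds for Euclidean domains if $n\le22$. By [L2] these ranges are sharp. At a non-umbilic point, (2) holds in all dimensions [L1].
* [L1, Theorem 1.2]: in every dimension, (2) implies that either $0$ is removable or
$$c|y|^{-\alpha}\le u\le C|y|^{-\alpha}\quad\text{and}\quad u=u_F\,(1+O(|y|^\beta))\tag{3}$$
in Fermi coordinates, for a unique Fowler solution $u_F$ and some $\beta>0$.
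* [L2, Theorem 1.1]: for $n\ge35$ there are complete solutions that violate (2), for metrics with totally geodesic boundary.

For umbilic boundary, combining Liao's criterion [L1, §2.1] with the positivity theorem of Gong, Kim, Musso and Wei [GKMW] gives (2) for $n\le21$. These results leave open the dimensions $22\le n\le34$. We settle all of them.

**Theorem.**

**(a)** *Suppose the boundary is umbilic near $0$. Assume that $n\le25$, or that $n=26$ and $u^{4/m}g$ is complete at $0$. Then (2) holds. Hence either $0$ is removable or (3) holds.*

**(b)** *For every $n\ge27$ there are a smooth metric with totally geodesic boundary and a solution $u\ge c|y|^{-\alpha}$ of (1) that violates (2). Its conformal metric is complete at $0$.*

**(c)** *For $n=26$ there are a smooth metric with totally geodesic boundary and a solution of (1) that violates (2).*

For comparison, the interior equation has threshold $29/30$, by Han, Jiang, Wang, Xiong and Zhang [H1, H2].

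The main new ingredient is the sign of a quadratic form on metric jets of degree at most six (Propositions A and B). We compute its nonlocal part by Fourier transform. The use of convexity in §3 comes from [H1, L1]. The construction in §7 follows the ideas of [B, BM, A, H2, L2].

Sections 5 and 6 contain finite computations with rational numbers, completely specified by the formulas of §§4–6. We carried them out in decimal arithmetic with guard digits, and we print rounded values.

## 2. The quadratic form

Write $s=|x|^2$, $\tau=1+t$, $D=s+\tau^2$, and let $U=D^{-m/2}$ be the standard bubble. Set
$$\mathcal J_g(v)=\frac12\int\Big(|\nabla v|_g^2+\frac m{4N}R_gv^2\Big)+\frac m4\int_\Sigma h_gv^2-\frac m{p+1}\int_\Sigma v_+^{p+1},$$
$$Q(\psi)=\int|\nabla\psi|^2-n\int_\Sigma\frac{\psi^2}{D}.$$

Call a symmetric tensor $H$ *admissible* if it is tangential and trace-free. Call it *umbilic* if moreover $\partial_tH=0$ on $\Sigma$; then $\Sigma$ is totally geodesic for the metric $\exp H$. Write $\delta H$ for the divergence, and put
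$$S_H=\partial_a(H_{ab}\partial_bU)+\tfrac m{4N}(\delta\delta H)U .$$

We use the following facts from [L1, §2] and [GKMW, §2].

**(F1)** The flat metric and any bubble form a critical point of $(g,v)\mapsto\mathcal J_g(v)$ under compactly supported variations.

**(F2)** The space $\dot H^1(\mathbb R^n_+)$ splits, orthogonally for both $Q$ and the Dirichlet form, into the functions vanishing on $\Sigma$ and spaces $\mathcal H_k$ of harmonic functions, $k\ge0$. The space $\mathcal H_k$ corresponds to harmonic polynomials of degree $k$ on the ball, and on it $Q=\frac{2k-2}{2k+m}\|\nabla\cdot\|_2^2$. We have $\mathcal H_0=\mathbb RU$. The kernel $\mathcal H_1$ is spanned by $Z_0=\alpha U+y\cdot\nabla U$ and $Z_a=\partial_aU$, $1\le a\le N$.

**(F3)** Let $H$ be an admissible polynomial of degree $d<m/2$. There is a unique $\psi_H\in\dot H^1$ with $Q(\psi_H,\zeta)=-\int S_H\zeta$ for all $\zeta$, $\psi_H(0)=0$ and $\nabla_x\psi_H(0)=0$. It satisfies $|\nabla^j\psi_H|\le C_j|H|\langle y\rangle^{d-m-j}$.

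By (F1) and a cutoff, $S_H$ is orthogonal to $U$ and to all $Z_i$ when $\deg H<m$.

The coefficient of $\sigma^2$ in $\mathcal J_{\exp\sigma H}(U+\sigma\psi_H)$ is $-c_*E(H)$, where $c_*=m/(32N)$, $E=E_0+K$, and [L1, §2.2]
$$E_0(H)=\int U^2\Big(|\partial H|^2-2|\delta H|^2+\frac{8m\,Hx\cdot\delta H}{D}-\frac{8Nm|Hx|^2}{D^2}\Big),\qquad K(H)=\frac{16N}mQ(\psi_H).\tag{4}$$
We use the same letter for a quadratic form and its polarization. Let $\Theta$ multiply the homogeneous part of degree $d$ by $d$, and define
$$P(H)=2E(H,\Theta H),\qquad P_0(H)=2E_0(H,\Theta H).$$

Let $\mathcal E_H$ be the coefficient of $\sigma^2$ in the functional $\mathcal J'_{\exp\sigma H}(U+\sigma\psi_H)$. For the bubble with center $\xi$ and scale $\lambda$, the energy coefficient is $-c_*E(H(\xi+\lambda\,\cdot))$. This coefficient is stationary with respect to the corrector. Differentiating in $(\lambda,\xi)$ therefore gives
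$$\mathcal E_H[Z_0]=c_*P(H),\qquad \mathcal E_H[Z_a]=2c_*E(H,\partial_aH).\tag{5}$$
The same holds if an element of $\mathcal H_1$ is added to $\psi_H$. We also put
$$c^*=\alpha m|S^{n-1}_+|=-n\int_\Sigma U^{p-1}Z_0>0.$$

Let $\mathcal U$ be the space of umbilic polynomial tensors of degree at most $5$ with $H(x,0)x=0$.

**Proposition A.** *For $18\le n\le26$, $P$ is positive definite on $\mathcal U$.*

For $n\le21$ this is contained in [GKMW, §3], where positivity is proved for all such tensors of degree less than $m/2$. We prove the cases $22\le n\le26$.

**Proposition B.** *For $26\le n\le34$ there is an umbilic polynomial tensor $H$ of degree $6$, invariant under all reflections $x_a\mapsto-x_a$, with $P(H)<0$. For $n=26$ its part of degree $6$ can be taken independent of $x_N$.*

## 3. Proof of (a) from Proposition A

By [L1] we may assume $18\le n\le26$, and it suffices to prove (2).

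After a local conformal change, $R_g=h_g=0$ [LM, §2.3]. A point has zero capacity, so the even reflection of $u$ is a positive supersolution of a uniformly elliptic divergence-form equation across $0$. In particular $\liminf_{y\to0}u>0$.

If this lower limit is finite, the weak Harnack inequality bounds the averages of $u$ over small half-balls. Then $u^{2/m}|y|^{1-n}$ is integrable near $0$, so some ray has finite length. Hence completeness implies $u\to\infty$ at $0$.

**Blow-up.** Suppose (2) fails. By [L1, §2.1] there are boundary points $x_k\to0$ and scales $\varepsilon=\varepsilon_k=o(|x_k|)$ with the following property. In conformal Fermi coordinates at $x_k$, whose conformal factors are uniformly controlled, the rescaled solutions $v$ satisfy
$$v\to U\ \text{ in }C^2_{\rm loc},\qquad v(0)=1,\qquad\nabla_xv(0)=0 .$$
Let $H_j$ be the homogeneous Taylor terms of the logarithm of the metric. To any fixed order they are bounded and umbilic, they satisfy $H_j(x,0)x=0$, and the mean curvature vanishes [GKMW, §2.2].

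Write $g$ for the rescaled metric and work on $|y|\le R=\varepsilon^{-2/3}$. With $L=\lfloor(n-3)/2\rfloor$, put
$$W=U+\sum_{j\le L}\varepsilon^j\psi_{H_j},\quad w=v-W,\quad a=\sum_{j\le5}\varepsilon^j|H_j|+\varepsilon^6,\quad b=\tfrac12\inf_{|y|\le R}v .$$
Then $W=(1+o(1))U$ and
$$b\ge c\varepsilon^\alpha\ge c\varepsilon^{L+1},\qquad\varepsilon^{12}=o(b).\tag{6}$$
The last relation holds because $\alpha<12$ when $n\le25$, and because $u\to\infty$ when $n=26$.

In the equation for $W$, the terms linear in $H_1,\dots,H_L$ cancel. Since $L+1\le12$, (F3) gives
$$|L_gW|\le C(a^2+\varepsilon^{L+1})\langle y\rangle^{12-n},\qquad |B_gW-mW^p|\le C(a^2+\varepsilon^{L+1})\langle y\rangle^{12-n}.\tag{7}$$

**A lower bound for $w$.** Let $V=nW^{p-1}$. By convexity, $(B_g-V)w\ge mW^p-B_gW$. For small $c_0>0$ and a large fixed $r$, the positive function $\beta=|y|^{-1}-c_0t|y|^{-2}$ satisfies
$$-L_g\beta\ge c|y|^{-3},\qquad(B_g-V)\beta\ge c|y|^{-2}\qquad(r\le|y|\le R).$$
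On this region we also have $|L_g1|\le C|y|^{-3}$ and $|B_g1|\le C|y|^{-2}$. On $|y|=R$ we have $W=o(b)$, so $w\ge b$.

Put $M=\sup_{|y|\le r}|w|+a^2+b$. The maximum principle holds for $(-L_g,B_g-V)$ because $\beta$ is a positive strict supersolution. It gives
$$w\ge b-CM\beta\qquad(r\le|y|\le R).\tag{8}$$
The puncture causes no difficulty, since it has zero capacity and $w$ is bounded below.

**The limit.** By (8), $w/M\ge-C$. On each fixed compact set, $w/M$ solves a linear Robin problem with bounded coefficients and data. By the Harnack inequality, a subsequence converges locally to a function $\hat w$.

We may also assume $M^{-1/2}\sum_{j\le5}\varepsilon^jH_j\to\hat H\in\mathcal U$ and $M^{-1}\varepsilon^{L+1}H_{L+1}\to H'$. By (6), for compactly supported $\zeta$,
$$Q(\hat w,\zeta)=-\mathcal E_{\hat H}[\zeta]-\int S_{H'}\zeta .\tag{9}$$
By (7), the interior and boundary data here are $O(\langle y\rangle^{-6})$.

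Choose $C$ with $\hat w+C\ge1$. By the Harnack inequality, $\hat w+C$ is comparable on $|y|=\rho$ with its average $A(\rho)$. Averaging the equation gives $|(\rho^{n-1}A')'|\le C\rho^{n-4}A$. Hence $|A'|\le C\rho^{-2}\max_{[1,\rho]}A$, and $\hat w$ is bounded.

Subtract the Neumann potential of the data and of $n\hat w/D$, and apply Liouville's theorem. This gives $\hat w=\hat b+O(|y|^{-1})$ for a constant $\hat b$. By (8), $\hat b\ge\limsup b/M\ge0$.

Now test (9) with a radial cutoff of $Z_0=-\alpha|y|^{-m}+O(|y|^{-m-1})$ and let the cutoff radius tend to infinity. By (5),
$$c^*\hat b+c_*P(\hat H)=0 .$$
Proposition A forces $\hat b=0$ and $\hat H=0$. Thus $(a^2+b)/M\to0$, $H'=0$, and $\sup_{|y|\le r}|\hat w|=1$.

Iterating the potential representation gives $\hat w=O(|y|^{-m})$, so $\hat w\in\mathcal H_1$. Since $\hat w(0)=0$ and $\nabla_x\hat w(0)=0$, we get $\hat w=0$. This is a contradiction. ∎

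## 4. Formulas for $E_0$ and $K$

In §§4–6 all integrals are divided by $\int_\Sigma U^2$, and $\langle\cdot,\cdot\rangle$ is the averaged inner product on the unit sphere of $\mathbb R^N$. Put
$$\mu_j=\frac{\Gamma(N-2-j)}{\Gamma(N-2)},\qquad\gamma_0=1,\qquad\gamma_{a+1}=(N+2a)(N-3-2a)\gamma_a .$$
Beta integrals give
$$\int U^2s^at^e\Big(\frac sD\Big)^q=\gamma_a\,e!\,\mu_{2a+e+1}\prod_{l=0}^{q-1}\frac{N+2a+2l}{2(m+l)}.\tag{10}$$

### The local part

Let $G(x),G'(x)$ be homogeneous admissible tensors whose degrees add up to $2a$. Put $e=b+c$ and $J=N+2a-2$. By (4) and (10),
$$E_0(t^bG,t^cG')=\gamma_a\mu_{2a+e-1}\Big[bc\,(e-2)!\,\langle G,G'\rangle+\frac{e!\,\beta(G,G')}{N-1-2a}\Big],\tag{11}$$
where the first term is absent if $bc=0$, and
$$J\beta(G,G')=\langle\partial G,\partial G'\rangle-2\langle\delta G,\delta G'\rangle+2J\big(\langle Gx,\delta G'\rangle+\langle G'x,\delta G\rangle\big)-2J(J+2)\langle Gx,G'x\rangle .$$

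Now let $G$ have harmonic components of degree $j$, with $\langle G,G\rangle=1$. Write $Gx=X_++sX_-$ with $X_\pm$ harmonic, and put $\pi_\pm=\langle X_\pm,X_\pm\rangle$. Then $\delta G=(N+2j-2)X_-$, and substitution gives
$$\beta(s^iG,s^{i'}G)=\beta_G+\frac{4ii'(1-2\pi_+-2\pi_-)}J,\qquad\beta_G=j-2(N+2j)\pi_+-4\pi_- .\tag{12}$$

We use the standard $O(N)$-decomposition of such tensors. Let $Y$, $V$ and $T$ be a scalar, a vector field and an admissible tensor with harmonic components of degree $\ell$. Assume $V$ and $T$ are divergence-free, $V\cdot x=0$ and $Tx=0$. Let $\Pi$ be the trace-free harmonic projection, $\odot$ the symmetrized product, and $\nabla^\circ$ the trace-free symmetrized derivative. After normalization, the types are as follows.

| type | tensor | $j$ | $\pi_+$ | $\pi_-$ |
|---|---|---|---|---|
| $\mathsf T_\ell$, $\ell\ge2$ | $T$ | $\ell$ | $0$ | $0$ |
| $\mathsf V_\ell^-$, $\ell\ge2$ | $\nabla^\circ V$ | $\ell-1$ | $\frac{\ell-1}{2(N+2\ell-2)}$ | $0$ |
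| $\mathsf V_\ell^+$, $\ell\ge1$ | $\Pi(x\odot V)$ | $\ell+1$ | $0$ | $\frac{N+\ell-1}{2(N+2\ell-2)}$ |
| $\mathsf S_\ell^-$, $\ell\ge2$ | $\nabla^2Y$ | $\ell-2$ | $\frac{\ell-1}{N+2\ell-4}$ | $0$ |
| $\mathsf S_\ell^0$, $\ell\ge1$ | $\Pi(x\odot\nabla Y)$ | $\ell$ | $\frac{\ell(N-2)(N+2\ell-4)}{2N(N+2\ell-2)(N+2\ell)}$ | $\frac{(N-2)(N+2\ell)(N+\ell-2)}{2N(N+2\ell-2)(N+2\ell-4)}$ |
| $\mathsf S_\ell^+$, $\ell\ge0$ | $\Pi(Yx\otimes x)$ | $\ell+2$ | $0$ | $\frac{N+\ell-1}{N+2\ell}$ |

The entries follow from $\Pi(Yx)=Yx-s\nabla Y/(N+2\ell-2)$ and from the following identity for a harmonic vector field $X$ of degree $q$, where $\circ$ denotes the trace-free part:
$$(x\odot X)^\circ=\Pi(x\odot X)+\frac{s\,\nabla^\circ X}{N+2q-2}.\tag{13}$$

Different types are orthogonal for $\langle\cdot,\cdot\rangle$. They interact in $\beta$ only if they come from the same $Y$ or $V$ and have degrees $j$ and $j+2$. For such a pair $G,G'$,
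$$\beta(G,s^{i'}G')=0,\qquad\beta(sG,s^{i'}G')=-4\sqrt{\pi_+(G)\pi_-(G')}.\tag{14}$$

### The nonlocal part

Take the Fourier transform in $x$. Write $\omega=\xi/|\xi|$, $\kappa=2|\xi|$ and $z=1/\kappa$. Then $\hat U$ is a multiple of $e^{-|\xi|\tau}/|\xi|$.

We define three bilinear forms on polynomials in $(t,z)$. For monomials $t^bz^{i-b}$ and $t^cz^{j-c}$, put $\Phi_{bc}=\frac{(b+c+2)!}{(b+1)(c+1)}$ and
$$k^-=\mu_{i+j-1}(\Phi_{bc}+b!\,c!),\qquad k^+=\mu_{i+j-1}\big(\Phi_{bc}+(n+1)\,b!\,c!\big),$$
$$k_2=\mu_{i+j-1}\Phi_{bc}+\frac{b!\,c!}{(i+1)(j+1)}\Big[(N-i)(N-j)\mu_{i+j-1}-\frac{n\,\mu_{i-3}\mu_{j-3}}{\mu_{-4}}\Big].$$

**Lemma 1.** *Let $N\ge21$. Suppose that, up to a constant of modulus one, $\hat S_H=-|\xi|^2Y(\omega)F(t,z)\hat U$, where $Y$ is a spherical harmonic of degree $\ell$ and $F$ is a polynomial of degree at most $6$. Put $c_Y=\frac Nm\langle Y,Y\rangle$. Then*
$$0\le c_Yk^-(F)\le K(H)\le K^+(H):=c_Yk^+(F).$$
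*If $\ell=2$, then $K(H)=c_Yk_2(F)$.*

*Proof.* Let $\mathbb E$ denote expectation for the probability density proportional to $\kappa^{N-3}e^{-\kappa}$. Thus $\mathbb Ez^j=\mu_j$. Put
$$I(t)=\int_t^\infty e^{-\kappa(t'-t)}F(t',z)\,dt',\qquad I_0=I(0).$$
The decaying solutions of $\Delta\psi=S_H$ that we need have $\hat\psi=Yq\hat U$ with $q_t=|\xi|^2I$. Plancherel's theorem and an integration by parts give
$$-16\int S_H\psi=\langle Y,Y\rangle\,\mathbb E\Big[\kappa^4\int_0^\infty e^{-\kappa t}I^2\,dt+4\kappa^2I_0\,q(0)\Big].\tag{15}$$
On two monomials, the first term equals $\mu_{i+j-1}(\Phi_{bc}-b!\,c!)$.

The Dirichlet solution has $q(0)=0$. The Neumann solution has $q(0)=|\xi|I_0$, which adds $2\mu_{i+j-1}b!\,c!$. This addition is the contribution of $\bigoplus_k\mathcal H_k$, and only $k\ge2$ occurs. By (F2), passing to the Robin problem multiplies the contribution of $\mathcal H_k$ by $\frac{2k+m}{2k-2}\in[1,\frac{n+2}2]$. This proves the inequalities.

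For $\ell=2$, write $q(0)=|\xi|I_0+\frac n4w$. The Robin condition $-(1+s)\psi_t=n\psi$ becomes $\mathcal Mw=I_0$, where
$$\mathcal M\kappa^j=(j-1)\kappa^{j-1}+(2-j)(N+j)\kappa^{j-2}.$$
So $\mathcal Mw_i=z^i$ is solved, for $i\ge1$, by the recursion
$$i(N+2-i)w_i=z^{i-2}+(i-1)w_{i-1}.$$
The resulting $\hat\psi$ is $O(|\xi|^{-7})$ at $\xi=0$. It produces no distribution supported there, and $\psi\in\dot H^1$. Induction on $i$, using $\mu_{r-1}=(N-2-r)\mu_r$, gives
$$ij\,\mathbb E[z^{j-2}w_i]=\mu_{i+j-4}-\mu_{i-4}\mu_{j-4}/\mu_{-4}.$$
Substituting in (15) gives $k_2$. ∎

It remains to find $F$. Define $B_j$ by $(-|\xi|^{-1}\partial_{|\xi|})^j\hat U=|\xi|^{-j}B_j\hat U$. Thus
$$B_0=1,\quad B_1=\tau+2z,\quad B_2=\tau^2+6\tau z+12z^2,\quad B_3=\tau^3+12\tau^2z+60\tau z^2+120z^3 .$$
For harmonic $Y$ of degree $j$, we have $\widehat{YU}=(-\mathrm i)^jY(\omega)B_j\hat U$. Hence, for $H=f(t)G$ with $G$ harmonic of degree $j$,
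$$\hat S_H=-(-\mathrm i)^j|\xi|^2f\Big[(\omega\cdot G\omega)B_j-2z(\omega\cdot\delta G)B_{j-1}+\tfrac mNz^2(\delta\delta G)B_{j-2}\Big]\hat U,$$
with $G$ and its derivatives evaluated at $\omega$.

For $\ell=2$ put $\varphi_1=2zB_1$ and $\varphi_2=4z^2B_2$. The sources
$$mn\,YU/D^2,\quad m\,YU/D,\quad YU\qquad\text{correspond to}\qquad F=1,\quad\varphi_1,\quad\varphi_2.\tag{16}$$
Moving constant factors into $c_Y$, we obtain the following data. Here $\eta=\frac{2(N-2)(N+4)}{N^2(N+2)}$.

| $H/f(t)$ | $c_Y$ | $F/f(t)$ |
|---|---|---|
| $\mathsf S_\ell^-$ | $\frac{N\ell(\ell-1)}{m(N+2\ell-2)(N+2\ell-4)}$ | $B_{\ell-2}$ |
| $s\,\mathsf S_2^-$ | $\frac2{m(N+2)}$ | $m\varphi_1-\tau^2$ |
| $\sqrt\eta\,\mathsf S_2^0$ | $\frac2{m(N+2)}$ | $\frac{N-2}N\big((N-2)\varphi_1-2\tau^2\big)$ |
| $\mathsf S_1^0$ | $\frac2{N+2}$ | $\tau-Nz$ |
| $\mathsf S_0^+$ | $1$ | $(\tau-mz)^2-mz^2$ |

For the types $\mathsf V$ and $\mathsf T$, $O(N)$-equivariance gives $S_H=0$. There we have $K=K^+=0$.

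## 5. Proof of Proposition A

Here $21\le N\le25$.

**Change of gauge.** Let $X_0$ be a polynomial vector field on $\mathbb R^N$ of degree at most $6$. Solve
$$\partial_tX'=-\nabla_xX^n,\qquad N\partial_tX^n=\operatorname{div}_xX',\qquad(X',X^n)|_{t=0}=(X_0,0)$$
by a power series in $t$, which terminates. The tensor $H_X=\mathcal L_Xg_{\rm flat}-2(\partial_tX^n)g_{\rm flat}$ is admissible, even in $t$, and equal to $2\nabla^\circ X_0$ on $\Sigma$.

The functional $\mathcal J$ is invariant under conformal changes and boundary-preserving diffeomorphisms. By (F1), its Hessian therefore annihilates the pair $(H_X,\;X\cdot\nabla U+\alpha(\partial_tX^n)U)$. To justify this, cut off the vector field and the conformal factor at radius $\rho$; the error is $O(\rho^{12-n})$. So $E(H_X,\cdot)=0$. Since $\Theta$ preserves the space of these tensors, adding $H_X$ does not change $P$.

No nonzero element of $\mathcal U$ has the form $H_X$. Indeed, multiplication by $x_a$ is adjoint to $\partial_a$ for the Fischer inner product on polynomials. So $(\nabla^\circ X_0)x=0$ implies $\nabla^\circ X_0=0$. Then $X$ is a conformal Killing field of the half-space, and $H_X=0$.

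For a harmonic vector field $X_1$ of degree $q$, (13) gives
$$\nabla^\circ(s^iX_1)=\Big(1+\frac{2i}{N+2q-2}\Big)s^i\nabla^\circ X_1+2i\,s^{i-1}\Pi(x\odot X_1).$$
Take $X_1=V$, $\nabla Y$ and $\Pi(Yx)$ in turn. This removes from $H(x,0)$ all terms of types $\mathsf V^-$, $\mathsf S^-$ and $\mathsf S^0$. It also removes $\mathsf V_1^+$, $\mathsf S_1^+$ and $\mathsf S_0^+$, because $\nabla^\circ$ annihilates rotations, translations and $x$.

It therefore suffices to prove $P>0$ on the span of the following tensors of degree at most $5$:

* $s^it^bG$ with $b\ge2$ and $G$ of any type;
* $s^iG$ with $G$ of type $\mathsf T_\ell$, $\mathsf V_\ell^+$ or $\mathsf S_\ell^+$, where $\ell\ge2$.

By $O(N)$-invariance, $P$ splits into blocks $\mathsf S_\ell$, $\mathsf V_\ell$, $\mathsf T_\ell$. For $\lambda>0$ we have $4\lambda K(H,\Theta H)=K((\Theta+\lambda)H)-K((\Theta-\lambda)H)$. Hence
$$P(H)\ge P_\lambda(H):=P_0(H)-\frac1{2\lambda}K^+((\Theta-\lambda)H).\tag{17}$$
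We use $\lambda=4$ in the block $\mathsf S_2$, and $\lambda=5$ in the other blocks except $\mathsf S_5$, which is treated directly.

The $t$-independent tensors $\mathsf S_2^+$ and $\mathsf S_3^+$ have degree $\lambda$, so they do not enter the last term of (17). By (14) they split off from their blocks, and so do $\mathsf V_3^+$ and $\mathsf V_4^+$. These four tensors, as well as $\mathsf T_4$ and $\mathsf T_5$, have $\beta_G>0$ and are positive directions by (11). So is $t^2\mathsf V_4^-$, which has $\beta_G=0$.

Below we write $E_t(H)=\int U^2|\partial_tH|^2$.

**The block $\mathsf S_5$.** It is spanned by $H=t^2\mathsf S_5^-$. Here $P=10E$ and $E_0=(1-\frac{15}{N-7})E_t$. Since $K>0$, only $N=21$ needs attention. In Lemma 1, keep only the monomials of $t^2B_3$ with $b=2$; all the omitted terms of $k^-$ are positive. This gives
$$\frac K{E_t}\ge\frac{21}{783}\cdot\frac{84\cdot16988400}{8\cdot48686400}>0.098>\frac1{14}.$$

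**The blocks $\mathsf S_0,\mathsf S_4,\mathsf V_1,\mathsf V_3$.** What remains of each is spanned by $t^2G$ and $t^3G$, with $j=2$ and $\beta:=\beta_G/(N-5)\ge-\frac14$. Normalize both tensors by $E_t=1$. By (11), the matrix of $P_0$ is
$$\begin{pmatrix}8(1+3\beta)&9\varrho(1+\frac{10}3\beta)\\9\varrho(1+\frac{10}3\beta)&10(1+\frac{10}3\beta)\end{pmatrix},\qquad\varrho^2=\frac{3\mu_8^2}{4\mu_7\mu_9}<\frac34 .$$
The second diagonal entry is positive, and its Schur complement is at least $1.925+3.75\beta>0.98$. Formula (17) subtracts $\frac1{10}(K^+/E_t)(t^2G)$ from this complement.

The ratio $K^+/E_t$ is less than $1$ in all five dimensions. From $N=21$ to $N=25$ it goes from $0.50$ to $0.38$ for $\mathsf S_4$, and from $0.18$ to $0.13$ for $\mathsf S_0$. So these blocks are positive.

**The six remaining blocks.** Form the matrix of $P_\lambda$ from (11), (12), (14) and the two tables of §4. Perform Gaussian elimination in the order shown below. Divide each pivot by the corresponding diagonal entry of $P_0$, which is positive. These ratios are rational and do not depend on the scaling of the basis.

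| ordered basis | lower bounds for all ratios but the last, $21\le N\le25$ | last ratio, rounded, for $N=21,\dots,25$ |
|---|---|---|
| $(t^2,t^3,t^4,t^5)\mathsf S_2^-$, $(t^2,t^3)\mathsf S_2^0$, $(st^2,st^3)\mathsf S_2^-$ | .98, .28, .09, .03, 1, .31, .07 | .044, .038, .033, .027, .022 |
| $(t^2,t^3,t^4)\mathsf S_3^-$, $t^2\mathsf S_3^0$, $st^2\mathsf S_3^-$ | .96, .32, .11, 1 | .068, .085, .092, .095, .095 |
| $(t^2,t^3,t^4)\mathsf S_1^0$, $t^2\mathsf S_1^+$, $st^2\mathsf S_1^0$ | .98, .30, .10, 1 | .129, .124, .118, .112, .106 |
| $(t^2,t^3,t^4,st^2)\mathsf V_2^-$, $(t^2,1,s)\mathsf V_2^+$ | 1, .27, .09, .14, .96, .96 | .184, .168, .155, .143, .132 |
| $(t^2,t^3,1,s)\mathsf T_2$ | 1, .27, .94 | .175, .161, .148, .137, .126 |
| $(t^2,1,s)\mathsf T_3$ | 1, .95 | .215, .199, .185, .173, .162 |

All pivots are positive. Every block has now been treated, so $P$ is positive definite on $\mathcal U$. ∎

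## 6. Proof of Proposition B

### The dimensions $30\le n\le34$

Let $T=\sum_{a<b}w_{ab}(x_adx_b-x_bdx_a)^2$, where $(w_{ab})\ne0$ is symmetric with zero diagonal and zero row sums. This tensor has type $\mathsf T_2$ and is invariant under the coordinate reflections.

By (11) and (12), the matrix of $P$ on $T,sT,s^2T$ is a positive multiple of
$$\big((2+i+j)(N+2+2i+2j+2ij)\,\nu_{i+j}\big)_{0\le i,j\le2},$$
where
$$\nu_0=1,\qquad\frac{\nu_a}{\nu_{a-1}}=\frac{(N+2a)(N-3-2a)}{(N-4-2a)(N-5-2a)}.$$
Its pivots are as follows.

| $N$ | 29 | 30 | 31 | 32 | 33 |
|---|---|---|---|---|---|
| first | 62 | 64 | 66 | 68 | 70 |
| second | 34.4 | 31.4 | 28.7 | 26.3 | 24.1 |
| third | −1.7 | −22.8 | −40.0 | −54.4 | −67.0 |

So $P$ has a negative direction in each of these dimensions.

### The dimensions $26\le n\le29$

Put $N'=24$ if $N=25$, and $N'=N$ otherwise. Let $A$ be a diagonal trace-free matrix on $\mathbb R^{N'}$ with $|A|=1$. Put $Y=x\cdot Ax$ and $s'=x_1^2+\dots+x_{N'}^2$. We take $H=fA$, where for $N=25$
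$$f=t^2\big[2s'^2-(25-44t+39t^2)s'+49-133t+184t^2-131t^3+76t^4\big],$$
and for $N=26,27,28$
$$f=t^2\big[2s'^2-(23-36t+32t^2)s'+45-104t+100t^2\big].$$
For $N=25$ this tensor is independent of $x_N$.

Define $\gamma'_0=1$ and $\gamma'_{a+1}=(N'+2a)(N-3-2a)\gamma'_a$. The spherical average of $s'^a$ is $\gamma_a'/\gamma_a$. With $a=i+j$ and $e=b+c$, (11) becomes
$$E_0(s'^it^bA,\,s'^jt^cA)=\gamma'_a\mu_{2a+e-1}\Big[bc\,(e-2)!+\frac{e!}{N-1-2a}\Big(\frac{4ij(1-2/N')}{N'+2a-2}-2\Big)\Big].$$

The source is
$$S_H=\frac{mYU}{D^2}\Big(nf-2Df_{s'}+\frac{D^2}Nf_{s's'}\Big).\tag{18}$$
Its component of angular degree $2$ is obtained by averaging the bracket over spheres in $x$ with weight $Y^2$. This replaces $s'^i$ by $\vartheta_is^i$, where
$$\vartheta_i=\prod_{l=0}^{i-1}\frac{N'+4+2l}{N+4+2l}.$$
Write $f=f_0+s'f_1+s'^2f_2$. By (16), this component has
$$F=f_0+f_1\big[(n\vartheta_1-2)\varphi_1-\vartheta_1\tau^2\big]+f_2\big[\vartheta_2\tau^4-(2n\vartheta_2-4\vartheta_1)\tau^2\varphi_1+m(n\vartheta_2-4\vartheta_1+\tfrac2N)\varphi_2\big].$$
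By Lemma 1 it contributes $K_2=\frac2{m(N+2)}k_2(F)$ to $K$. Applying these formulas to $H$ and $\Theta H$ gives the following values, each with error less than $1$.

| $N$ | 25 | 26 | 27 | 28 |
|---|---|---|---|---|
| $P_0(H)/\mu_3$ | −22 | −147 | −252 | −326 |
| $2K_2(H,\Theta H)/\mu_3$ | −59 | −55 | −61 | −64 |

We record intermediate values for $N=25$. The coefficients of $\lambda^4,\dots,\lambda^{12}$ in $E_0(H(\lambda\,\cdot))/\mu_3$ are
$$14406,\ -17836,\ -6978.63,\ 14669.43,\ 707.30,\ -4873.55,\ 491.90,\ -7.36,\ 340.44 .$$
In $k_2(F_H,F_{\Theta H})/\mu_3$, the terms containing $\mu_{-4}$ contribute about $-125440$ and the others about $115840$.

For $N\ge26$ we have $K=K_2$, so $P(H)<0$.

For $N=25$ there remains a source $S_H^\perp$ of angular degrees $4$ and $6$. It is orthogonal to $\mathcal H_k$ for $k<4$. The positive supersolution $D^{-m/4}$ gives the Hardy inequality $\int|\nabla\psi|^2\ge\frac{m^2}4\int\psi^2/D$. By (F2), the contribution of $S_H^\perp$ to $K$ therefore satisfies
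$$0\le K^\perp(H)\le\frac{16N}m\cdot\frac{n+6}6\cdot\frac4{m^2}\int D(S_H^\perp)^2=\frac{50}{81}\int D(S_H^\perp)^2 .$$
The last integral involves the weighted spherical variance of the bracket in (18), which is determined by $\vartheta_1,\dots,\vartheta_4$. Using (10),
$$\int D(S_H^\perp)^2\approx5.5\,\mu_3<6\mu_3,\qquad\int D(S_{\Theta H}^\perp)^2\approx87.6\,\mu_3<90\mu_3 .$$
By Cauchy–Schwarz, $2K^\perp(H,\Theta H)<29\mu_3$. Therefore $P(H)<(-21-58+29)\mu_3<0$. ∎

## 7. Proof of (b) and (c)

By [L2] we may assume $26\le n\le34$. All data below are invariant under $x_a\mapsto-x_a$ for $a<N$. For $g=\exp h$, write
$$\mathcal N_h(v)=(-L_gv,\ B_gv-mv_+^p).$$

### Step 1. Two parameters

Take $H$ from Proposition B and a diagonal trace-free matrix $A\ne0$. For $a\in\mathbb R^2$ put
$$H_a=H+a_1t^2A+a_2x_Nt^2A,\qquad\Lambda(a)=\big(c_*P(H_a)+c^*,\ 2c_*E(H_a,\partial_NH_a)\big).$$
By parity in $x_N$, the second component of $\Lambda(0)$ vanishes and $\Lambda'(0)$ is diagonal.

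If we replace $H$ by $H+\sigma t^2A$, both diagonal entries are affine in $\sigma$. Their slopes are nonzero multiples of $E(t^2A)$, which is positive by (11) and Lemma 1. So for a suitable small $\sigma$, $\Lambda'(0)$ is invertible and still $P(H)<0$. After multiplying $H$ by a constant, we also have $\Lambda(0)=0$.

Fix a small closed disc $\mathbb D$ about $0$ and a number $\eta\in(0,\frac12)$ such that
$$a-\Lambda'(0)^{-1}(\Lambda(a)+e)\in\mathbb D\qquad\text{whenever }a\in\mathbb D,\ |e|\le2c^*\eta.\tag{19}$$

### Step 2. The background

If $n\ge27$, let $h_0=0$ and let $v_0$ be the positive flat solution that is homogeneous of degree $-\alpha$ [JLX].

If $n=26$, let $h_0$ be the part of $H$ of degree $6$. Let $v_0$ be the local analytic solution of $\mathcal N_{h_0}(v_0)=0$ with $v_0=1$ on $\Sigma$, given by the Cauchy–Kovalevskaya theorem.

Pass to the cylinder $\mathbb R\times S^{n-1}_+$, with coordinate $\varsigma=-\log|y|$ and unknown $|y|^\alpha v$. The linearization at $v_0$ becomes $-\partial_\varsigma^2+\mathcal A$, where $\mathcal A$ is a self-adjoint Robin operator on the hemisphere. This is exact for $n\ge27$. For $n=26$ it holds with the Neumann condition, up to coefficients that are $O(e^{-\varsigma})$ with all derivatives.

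Fix a large integer $k$ and a number $\gamma>\alpha$ with $\gamma^2\notin\operatorname{spec}\mathcal A$. By Fourier transform in $\varsigma$, the model operator is an isomorphism
$$\mathcal X=e^{-\gamma\varsigma}H^k\longrightarrow\mathcal Y=e^{-\gamma\varsigma}\big(H^{k-2}\times H^{k-3/2}\big).$$
Multiply all remaining terms of the equation for $v-v_0$ by a cutoff supported where $\varsigma$ is large. The nonlinear terms are smooth near $0\in\mathcal X$, because $\gamma>\alpha$.

The implicit function theorem now gives $r_0,\delta_0>0$ with the following property. Let $h$ be umbilic, and let $h-h_0$ and $f$ be supported in $|y|<r_0$, with $\|h-h_0\|_{\mathcal X}\le\delta_0$ and $\|f\|_{\mathcal Y}\le\delta_0$. Then there is $v=v(h,f)$, continuous in $(h,f)$, such that
$$\mathcal N_h(v)=f\quad\text{and}\quad|v/v_0-1|\le\eta\qquad\text{for }0<|y|<r_0.\tag{20}$$
Moreover $|y|^\alpha(v-v_0)$ stays in a fixed ball of $\mathcal X$, and $v$ inherits the reflection symmetries.

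### Step 3. One bubble

Let $y_j=2^{-j-2}r_0e_N\in\Sigma$, $j\ge1$. Choose $\rho_j\le|y_j|/100$ so that $\rho_j$ and $\rho_jv_0(y_j)^{p-1}$ are small. The half-balls $\Omega_j=\mathcal B^+_{4\rho_j}(y_j)$ are disjoint. Let $\tilde\chi_j$ be a radial cutoff supported in $\Omega_j$ and equal to $1$ on $\mathcal B^+_{3\rho_j}(y_j)$.

For $\varepsilon>0$ and $a\in\mathbb D$ put
$$\sigma^2=\varepsilon^\alpha v_0(y_j),\qquad h_j=\tilde\chi_j\Big(\sigma H_a\Big(\frac{y-y_j}\varepsilon\Big)-h_0\Big).$$
This tensor is umbilic. For fixed $j$, it tends to $0$ in $C^\infty$ as $\varepsilon\to0$. For $n\ge27$ the reason is that $\alpha/2>6$. For $n=26$ we have $\sigma=\varepsilon^6$, and the terms of degree $6$ cancel exactly because $h_0$ is independent of $x_N$.

Fix $j$ and a function $v$ as in (20). Rescale by $\varepsilon$ about $y_j$. Let $\hat g=\exp(\tilde\chi_j\sigma H_a)$, and let $\tilde v=O(\varepsilon^\alpha)$ be the rescaling of $\tilde\chi_jv$. Choose $\theta_i$, multiples of $Z_i$ by a cylindrically symmetric interior bump function, with $\int\theta_iZ_l=\delta_{il}$. On $\mathbb R^n_+$ we solve
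$$-L_{\hat g}\phi=\sum_ic_i\theta_i,\qquad B_{\hat g}\phi=m\big[(\tilde v+\phi)_+^p-\tilde v^p\big],\qquad\phi=U+w,\qquad\int\theta_iw=0.\tag{21}$$

We have $0\le(U+\tilde v)^{p-1}-U^{p-1}\le\tilde v^{p-1}$. By the trace and Hardy inequalities and the choice of $\rho_j$, the linearization of (21) at $w=0$ is a small perturbation of $Q$. By (F2) it is uniformly invertible on the constrained space.

The metric contributes $O(\sigma)$ to the residual, in the dual of $\dot H^1$. The function $\tilde v$ contributes at most a multiple of
$$\Xi=\min(\tilde vU^{p-1},\ \tilde v^{p-1}U),\qquad\|\Xi\|_{L^{2N/n}(\Sigma)}=O(\varepsilon^{n/4})=o(\sigma).$$
To see the last estimate, split the integral at $|y|=\varepsilon^{-1/2}$.

The contraction principle gives a unique small solution $w$, continuous in $(a,v)$. Let $\psi$ be the corrector of $H_a$ normalized by $\int\theta_i\psi=0$. The perturbations of $Q$ are bounded and tend to zero on each fixed function. So $\sigma\psi$ solves the constrained problem up to $o(\sigma)$, and $w/\sigma\to\psi$ in $\dot H^1$.

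Test (21) with $Z_i$, and write
$$(\tilde v+U+w)_+^p=(\tilde v+U)^p+p(\tilde v+U)^{p-1}w+\mathcal R,\qquad|\mathcal R|\le CU^{p-2}w^2 .$$
Since $|Z_i|\le CU$, the terms of $c_i$ behave as follows.

* We have $Q(w,Z_i)=0$. The term linear in the metric and independent of $w$ vanishes by (F1).
* The remaining metric terms and the term $\mathcal R$ add up to $\sigma^2\mathcal E_{H_a}[Z_i]+o(\sigma^2)$, by dominated convergence.
* The change of the linear potential contributes $O(\int_\Sigma\Xi|w|)=o(\sigma^2)$.
* The term $-m\int_\Sigma[(\tilde v+U)^p-\tilde v^p-U^p]Z_i$ equals $-n\varepsilon^\alpha v(y_j)\int_\Sigma U^{p-1}Z_i+o(\sigma^2)$.

By symmetry, $c_i=0$ for $1\le i<N$. By (5), uniformly in $(a,v)$ as $\varepsilon\to0$,
$$\sigma^{-2}(c_0,c_N)=\Lambda(a)+\Big(c^*\Big(\frac{v(y_j)}{v_0(y_j)}-1\Big),\,0\Big)+o(1).\tag{22}$$

Let $\phi_j$ be $\phi$ in the original variables. On the annulus $\rho_j/2<|y-y_j|<3\rho_j$ it tends to $0$ in $H^1$. Small-energy regularity and bootstrapping give convergence in $H^{k+1}$ on smaller annuli.

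Let $\chi_j$ be a radial cutoff equal to $1$ for $|y-y_j|\le\rho_j$ and to $0$ for $|y-y_j|\ge2\rho_j$. Define
$$e_j=\mathcal N_{h_0+h_j}(v+\chi_j\phi_j)-\mathcal N_{h_0+h_j}(v)$$
on the annulus between these radii, and $e_j=0$ elsewhere. Then $e_j\to0$ in $H^{k-1}\times H^{k-1/2}$, uniformly in $(a,v)$.

### Step 4. All bubbles at once

Let $\mathcal F_j$ be the set of reflection-invariant data supported in the $j$-th closed annulus that lie in a closed ball about $0$ in $H^{k-1}\times H^{k-1/2}$. Take the ball so small that $\|f_j\|_{\mathcal Y}\le2^{-j}\delta_0$ on $\mathcal F_j$. Then $\mathcal F_j$ is convex and compact in $\mathcal Y$.

For each $j$ choose $\varepsilon_j\le|y_j|/j$ so small that the following hold for all $a\in\mathbb D$ and all $v$ as in Step 2:

* $\|h_j\|_{\mathcal X}\le2^{-j}\delta_0$ and $\|h_j\|_{C^j}\le2^{-j}$;
* $e_j\in\mathcal F_j$, and $|\phi_j|\le v_0/4$ on the $j$-th annulus;
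* the error $o(1)$ in (22) is at most $c^*\eta$, and $\|w\|_{\dot H^1}\le1/j$.

Given $(a_j,f_j)_j\in\prod_j(\mathbb D\times\mathcal F_j)$, put $h=h_0+\sum h_j$ and $v=v(h,\sum f_j)$. Consider the map
$$(a_j,f_j)_j\longmapsto\Big(a_j-\Lambda'(0)^{-1}\sigma_j^{-2}(c_0,c_N)_j,\ -e_j\Big)_j .$$
It is continuous for the product topology, because the two series converge uniformly. By (19) and (22) it maps the product into itself. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point all the multipliers $c_i$ vanish and $f_j=-e_j$. Hence
$$u=v+\sum_j\chi_j\phi_j$$
solves $\mathcal N_h(u)=0$ for $0<|y|<r_0$. The metric $g=\exp h$ is smooth across $0$. Its boundary is totally geodesic, since $h$ is umbilic.

Outside the half-balls $\mathcal B^+_{\rho_j}(y_j)$ we have $u\ge v_0/4$. Inside them, the maximum principle on small half-balls gives $u\ge cv_0$, with $c$ independent of $j$. By Cherrier's regularity theorem [C], $u$ is smooth away from $0$. For $n\ge27$ we obtain $u\ge c|y|^{-\alpha}$, so $u^{4/m}g$ is complete at $0$.

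Finally, the rescalings of $\phi_j$ converge to $U$ in $\dot H^1$. So for large $j$ the supremum of $u$ over $|y-y_j|\le\varepsilon_j$ is at least $c\varepsilon_j^{-\alpha}\ge cj^\alpha|y_j|^{-\alpha}$. Thus (2) fails. Rescaling to the unit half-ball proves (b) and (c). ∎

## References

[A] S. Almaraz, *Blow-up phenomena for scalar-flat metrics on manifolds with boundary*, J. Differential Equations 251 (2011).

[B] S. Brendle, *Blow-up phenomena for the Yamabe equation*, J. Amer. Math. Soc. 21 (2008).

[BM] S. Brendle, F. C. Marques, *Blow-up phenomena for the Yamabe equation II*, J. Differential Geom. 81 (2009).

[C] P. Cherrier, *Problèmes de Neumann non linéaires sur les variétés riemanniennes*, J. Funct. Anal. 57 (1984).

[CJSX] L. Caffarelli, T. Jin, Y. Sire, J. Xiong, *Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities*, Arch. Ration. Mech. Anal. 213 (2014).

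[GKMW] L. Gong, S. Kim, M. Musso, J. Wei, *On critical dimensions for compactness in the boundary Yamabe problem, II*, arXiv:2610.10485.

[H1], [H2] Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong, L. Zhang, *Isolated singularities of solutions to the Yamabe equation in higher dimensions I, II*, arXiv:2609.28323, arXiv:2610.24703.

[JLX] T. Jin, Y. Liao, J. Xiong, *Classification and asymptotics for the boundary Yamabe equation with an isolated singularity*, arXiv:2611.07636.

[L1], [L2] Y. Liao, *Isolated singularities of solutions to the Yamabe equation with boundary in higher dimensions I, II*, arXiv:2611.20647, arXiv:2611.22818.

[LM] Y. Liao, Y. Ma, *Isolated singularities of solutions to the Yamabe equation with boundary in dimension 3 and 4*, arXiv:2607.16650.
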